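\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pan}{\mathbb{P}^{1,\mathrm{an}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\mf}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mucan}{\mu_{\mathrm{can}}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}

\title{Jensen's formula and dynamical degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

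\begin{document}

\begin{abstract}
We give a short proof of the theorem of Favre and Gong which attaches non-Archimedean limits to a degenerating sequence of complex rational maps, and asserts that equilibrium measures and Lyapunov exponents converge. Both convergence statements are deduced from Jensen's formula on disks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Favre and Gong~\cite{FG24} on degenerating sequences of complex rational maps.

\medskip
\noindent\emph{Rational maps and their resultants.}

Fix $d\ge2$. A map $f\in\Rat_d(\C)$ is given by a pair $F=(P,Q)$ of coprime binary forms of degree $d$, called a lift of $f$. If $\|F\|$ denotes the largest modulus of a coefficient, then
\[
|\Res(f)|=|\Res(F)|/\|F\|^{2d}
\]
depends only on $f$. For a conjugacy class $\mf$ in the moduli space $\rat_d(\C)$, let $|\res(\mf)|$ be the maximum of $|\Res|$ on that class (see Lemma~\ref{lem:res}), and put $C_d=e\sup|\res|$.

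A sequence of classes \emph{degenerates} if it eventually leaves every compact subset of $\rat_d(\C)$. One would like to know what then happens to the equilibrium measure $\mu_f$, and to the Lyapunov exponent $\chi_f=\int\log|df|\,d\mu_f$, where $|df|$ is the spherical derivative.

\medskip
\noindent\emph{Non-Archimedean limits.}

For a meromorphic family over the punctured disk, the answer involves the rational map over $\C((t))$ that the family defines. This point of view is due to Kiwi~\cite{Ki06}, and DeMarco and Faber~\cite{DF14} applied it to equilibrium measures. Favre~\cite{Fa20} proved that these measures converge in a hybrid space in the sense of Berkovich and Boucksom--Jonsson~\cite{BJ17}, and Poineau~\cite{Po22} extended this to a large class of base rings. For arbitrary sequences, Luo~\cite{Lu22} constructed limits by means of ultrafilters and hyperbolic geometry. Favre and Gong recovered these limits as the fibers of a single Berkovich space, over the Banach ring
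\[
A^\epsilon=\Bigl\{a\in\C^\N \Bigm| \|a\|_\epsilon:=\sup_n|a_n|^{\epsilon_n}<\infty\Bigr\}.
\]

\begin{thm}[Favre--Gong]\label{thm:main}
Suppose that $\mf_n\in\rat_d(\C)$ degenerates. Let $f_n$ be a representative of $\mf_n$ with $|\Res(f_n)|=|\res(\mf_n)|$, and put
\[
\epsilon_n=\bigl(-\log(|\res(\mf_n)|/C_d)\bigr)^{-1},\qquad X=\Pan_{A^\epsilon}.
\]
\begin{enumerate}
\item The space $X$ is compact, and has a canonical continuous projection $\pi$ onto the Stone--\v{C}ech compactification $\beta\N$. The fibers $X_n$, $n\in\N$, are Riemann spheres, and their union is dense. The fiber $X_\omega$ over $\omega\in\beta\N\setminus\N$ is the Berkovich projective line over a non-Archimedean field $\sH(\omega)$.
\item The maps $f_n$ are the restrictions to the $X_n$ of a map $f\in\Rat_d(A^\epsilon)$, which acts continuously on $X$ and preserves each fiber. For $\omega\in\beta\N\setminus\N$, its restriction $f_\omega$ to $X_\omega$ is a rational map of degree $d$ over $\sH(\omega)$ without potential good reduction.
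\item The equilibrium measures $\mu_{f_\omega}$ form a continuous family: for every $\varphi\in\mathcal C^0(X)$, the function $\omega\mapsto\int\varphi\,d\mu_{f_\omega}$ is continuous on $\beta\N$. The Lyapunov exponent $\chi_\omega=\int\log|df|_\omega\,d\mu_{f_\omega}$ is also continuous on $\beta\N$.
\end{enumerate}
\end{thm}

The absolute value on $X_n$ is $|\cdot|^{\epsilon_n}$, so that $\chi_n=\epsilon_n\chi_{f_n}$.

\medskip
\noindent\emph{Convergence of measures using Jensen's formula.}

The substantial part of the theorem is (3). We deduce it from a statement which involves no dynamics. For a form $R$ of degree $m$, write $\psi_R=|R|/\max\{|z_0|,|z_1|\}^m$. The measure $\mucan$ and the Laplacian $\Delta$ of a fiber are recalled in \S\ref{sec:potential}.

\begin{thm}\label{thm:criterion}
Let $\epsilon\in(0,1]^\N$ tend to $0$, and let $g$ be a continuous function on $X=\Pan_{A^\epsilon}$. Suppose that $\mu_\omega=\mucan+\Delta(g|_{X_\omega})$ is a probability measure for every $\omega\in\beta\N$.

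Then $(\mu_\omega)$ is a continuous family. Moreover, if $R$ is a form over $A^\epsilon$ which vanishes identically on no fiber, then $\omega\mapsto\int\log\psi_R\,d\mu_\omega$ is finite and continuous.
\end{thm}

The idea is as follows. For a probability measure $\mu$ on any fiber, Jensen's formula shows that
\[
\int\log\frac{\max\{|z-a|,r\}}{\max\{|z|,1\}}\,d\mu(z)
\quad\text{and}\quad
\sup_{|b-a|\le r}\int\log\frac{|z-b|}{\max\{|z|,1\}}\,d\mu(z)
\]
differ by at most $\log|2|$. This error equals $\epsilon_n\log2$ on $X_n$, and $0$ on the other fibers. The second quantity only involves the values of the potential of $\mu$ at classical points, and these pass to the limit because $g$ is continuous. The first quantity determines the masses of all disks, hence the limit measure.

\medskip
\noindent\emph{Comparison with previous approaches.}

The proof of (3) in~\cite{FG24}, like those in~\cite{Fa20,Po22}, approximates $\mu_f$ by $d^{-m}f^{m*}\mucan$ and exchanges two limits. It requires the convergence of the canonical measures, the continuity of the push-forward of functions by $f$, the density of model functions in $\mathcal C^0(X)$, and an integration by parts with a uniform bound on masses. A further argument, with partitions of unity, handles the poles of $\log|df|$. We use none of these steps. The convergence of the canonical measures becomes the case $g=0$ of Theorem~\ref{thm:criterion}.

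Okuyama~\cite{Ok26} has recently shown that the convergence of the measures in (3) is equivalent to a description of their limit on the Riemann sphere. He does not reprove either statement independently. He also tests measures on disks, and our Lemma~\ref{lem:unique} is a variant of his Lemma~2.2. The continuity of the Lyapunov exponent can be drawn from the theory of adelic line bundles of Yuan and Zhang, as is done in~\cite{JY26}. For meromorphic families, analogues of the first assertion of Theorem~\ref{thm:criterion} are known in all dimensions~\cite{Fa20,PS22}.

Comparing the supremum of a subharmonic function with its mean is a classical device, and it is familiar in hybrid pluripotential theory. Computing $\chi_f$ from the Green function at the critical points is the idea behind DeMarco's formula~\cite{De03}, which holds over other valued fields as well~\cite{Ok15}. The arguments for (1) and (2) are essentially those of~\cite[Proposition~1.2.3]{Be90} and~\cite{FG24}. We write them out in full, in a form that needs neither geometric invariant theory nor Rumely's minimal resultant function. We do not revisit the applications given in~\cite{FG24}, nor its comparison with Luo's construction.

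\subsection*{Organization of the text}
In \S\ref{sec:berkovich} we describe the space $X$ and prove two lemmas about measures on one fiber. Items (1) and (2) of Theorem~\ref{thm:main} are obtained in \S\ref{sec:hybridation}. Theorem~\ref{thm:criterion} and item (3) are proved in \S\ref{sec:convergence}.

No result of~\cite{FG24} is used. From the theory over a single valued field, we borrow the density of classical points, the definition of the equilibrium measure, and the fact that a potential is determined up to a constant by its Laplacian (Theorem~\ref{thm:riesz}).

\subsection*{Notations}
\begin{itemize}
\item Points of $\beta\N$ are ultrafilters, and $\lim_\omega$ is the limit along $\omega$, taken in $[-\infty,+\infty]$ for real sequences. A function $h\colon\beta\N\to\R$ is continuous if and only if $h(\omega)=\lim_\omega h(n)$ for all $\omega\in\beta\N\setminus\N$.
\item A form is a homogeneous polynomial in $z_0,z_1$, and $z=z_0/z_1$.
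\item For $v=(v_0,v_1)$, we write $[v]=[v_0:v_1]$, $\|v\|=\max\{|v_0|,|v_1|\}$, and $\ell_v=v_1z_0-v_0z_1$.
\item $S^1$ is the unit circle in $\C$. All measures are Radon measures.
\end{itemize}

\section{Berkovich spaces}\label{sec:berkovich}

In this section $\epsilon\in(0,1]^\N$ is any sequence tending to $0$, and $A=A^\epsilon$.

\subsection{The spectrum of the product ring}

The spectrum $\cM(A)$ is the set of multiplicative seminorms on $A$ bounded by $\|\cdot\|_\epsilon$, with the topology of pointwise convergence. For $\omega\in\beta\N$, put
\[
|a|_\omega=\lim_\omega|a_n|^{\epsilon_n},\qquad \sH(\omega)=A/\{a \mid |a|_\omega=0\},
\]
and write $a_\omega$ for the class of $a$ in $\sH(\omega)$. Thus $\sH(n)=(\C,|\cdot|^{\epsilon_n})$. For any $r>0$, the sequence $(r^{1/\epsilon_n})$ has absolute value $r$ in every $\sH(\omega)$.

\begin{prop}\label{prop:spectrum}
The map $\omega\mapsto|\cdot|_\omega$ is a homeomorphism $\beta\N\to\cM(A)$. Each $\sH(\omega)$ is a complete and algebraically closed valued field. If $\omega\notin\N$, then $\sH(\omega)$ is non-Archimedean, and the constant sequences form a trivially valued subfield $\C\subset\sH(\omega)$.
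\end{prop}

\begin{proof}
Let $\one_E\in A$ be the indicator of $E\subset\N$. We have
\begin{equation}\label{eq:inf}
|a|_\omega=\inf_{E\in\omega}\|\one_Ea\|_\epsilon .
\end{equation}
Moreover, if $|a|_\omega>0$, then $ab=\one_E$ for some $b\in A$ and $E\in\omega$. Indeed, take $E=\{n \mid |a_n|^{\epsilon_n}>|a|_\omega/2\}$, with $b_n=1/a_n$ on $E$ and $b_n=0$ elsewhere.

The map $\omega\mapsto|\cdot|_\omega$ is continuous. It is injective because $|\one_E|_\omega=1$ exactly when $E\in\omega$. Let $x\in\cM(A)$. Each $|\one_E|_x$ is $0$ or $1$, and the relations $\one_E\one_{E'}=\one_{E\cap E'}$ and $\one_E+\one_{\N\setminus E}=1$ show that $\omega=\{E \mid |\one_E|_x=1\}$ is an ultrafilter. Since $|a|_x=|\one_Ea|_x$ for $E\in\omega$, we get $|\cdot|_x\le|\cdot|_\omega$ from~\eqref{eq:inf}. If $|a|_\omega>0$, then $|a|_x|b|_x=1=|a|_\omega|b|_\omega$ with $b$ as above, which forces $|a|_x=|a|_\omega$. So the map is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.

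The existence of $b$ also shows that $\sH(\omega)$ is a field. By~\eqref{eq:inf} its absolute value is the quotient norm, so it is complete. The roots of a monic complex polynomial $z^m+\sum c_iz^i$ have modulus at most $1+\max|c_i|$. Hence monic polynomials over $A$ split over $A$, and $\sH(\omega)$ is algebraically closed. The last assertion holds because $|s+t|^{\epsilon_n}\le2^{\epsilon_n}\max\{|s|,|t|\}^{\epsilon_n}$, and $|t|^{\epsilon_n}\to1$ for $t\in\C^*$.
\end{proof}

\subsection{The projective line over the product ring}

The affine line over $A$ is the space of multiplicative seminorms on $A[z]$ whose restriction to $A$ lies in $\cM(A)$. Gluing two copies by $z\mapsto1/z$ gives $X=\Pan_A$, and restriction to $A$ gives a continuous map $\pi\colon X\to\cM(A)=\beta\N$. For every form $R$ over $A$, the function $\psi_R$ is continuous on $X$.

\begin{prop}\label{prop:line}
The space $X$ is compact, and its topology is the weakest one making all the $\psi_R$ continuous. We have $X_\omega=\Pan_{\sH(\omega)}$, which is the Riemann sphere when $\omega\in\N$. If $v\in A^2$ and $v_\omega\ne0$, then the points $[v_n]\in X_n$ satisfy
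\begin{equation}\label{eq:points}
\lim_\omega\,[v_n]=[v_\omega]\in X_\omega .
\end{equation}
Finally, $\pi^{-1}(\N)$ is dense in $X$.
\end{prop}

\begin{proof}
The space $X$ is the union of the disks $\{|z|\le1\}$ and $\{|1/z|\le1\}$. On the first one $|\sum a_iz^i|\le\sum\|a_i\|_\epsilon$, so it is compact by Tychonoff's theorem, and so is the second by symmetry. The first disk is $\{\psi_{z_1}=1\}$. On it $\psi_R=|R(z,1)|$, and on the second $\psi_R=|R(1,1/z)|$. Hence the $\psi_R$ separate points, which proves the first sentence.

A seminorm on $A[z]$ lying over $\omega$ factors through $\sH(\omega)[z]$. This identifies $X_\omega$ with $\Pan_{\sH(\omega)}$, and $X_n$ with $\PP^1(\C)$ by the Gelfand--Mazur theorem. For a form $R$ of degree $m$, we have
\[
\lim_\omega\psi_R([v_n])=\frac{|R(v)|_\omega}{\max\{|v_0|_\omega,|v_1|_\omega\}^m}=\psi_R([v_\omega]),
\]
which is~\eqref{eq:points}. So the closure of $\pi^{-1}(\N)$ contains $\PP^1(\sH(\omega))$. This set is dense in $X_\omega$, because $\sH(\omega)$ is algebraically closed and non-trivially valued~\cite[Chapter~2]{BR10}.
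\end{proof}

\subsection{Potential theory on a fiber}\label{sec:potential}

Fix $\omega\in\beta\N$ and put $k=\sH(\omega)$. In this subsection, $|\cdot|$ and $\|\cdot\|$ refer to the absolute value of $k$. Thus $|2|=2^{\epsilon_n}$ if $\omega=n$, and $|2|=1$ otherwise.

Let $\mucan$ be the Haar measure on $S^1$ if $\omega\in\N$, and the Dirac mass at the Gauss point otherwise. The Laplacian on $\Pan_k$ is normalized by $\Delta\log\psi_{\ell_v}=\delta_{[v]}-\mucan$. On $X_n$ it is therefore $\epsilon_n^{-1}$ times the usual one. We use it only through the following standard fact.

\begin{thm}\label{thm:riesz}
Let $g$ be a continuous function on $\Pan_k$ such that $\mu=\mucan+\Delta g$ is a probability measure. Then there is a constant $c\in\R$ such that
\begin{equation}\label{eq:riesz}
\int\log\psi_{\ell_v}\,d\mu=g([v])+\log\|v\|-c\qquad\text{for all }v\in k^2\setminus\{0\}.
\end{equation}
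\end{thm}

This says that $g$ and the logarithmic potential of $\mu$, which have the same Laplacian, differ by a constant. It is the Riesz decomposition over $\C$, and follows from~\cite[Theorem~8.67 and Proposition~8.70]{BR10} in the non-Archimedean case. Both cases are stated together in~\cite[\S2]{Ok15}.

For a probability measure $\mu$ on $\Pan_k$, for $a,b\in k$ and for $r>0$, put
\begin{gather*}
L_\mu(b)=\int\log\psi_{z_0-bz_1}\,d\mu=\int\log\frac{|z-b|}{\max\{|z|,1\}}\,d\mu,\\
\phi_{a,r}=\log\max\{\psi_{z_0-az_1},\,r\psi_{z_1}\}=\log\frac{\max\{|z-a|,r\}}{\max\{|z|,1\}}.
\end{gather*}
Both quotients equal $1$ at $\infty$. The function $\phi_{a,r}$ is real-valued and continuous, and $\phi_{0,1}=0$. The next lemma is the key to the whole proof.

\begin{lemma}\label{lem:jensen}
Let $a,\rho\in k$ with $|\rho|=r>0$.
\begin{enumerate}
\item[(a)] If $b\in k$ and $|b-a|\le r$, then $L_\mu(b)\le\int\phi_{a,r}\,d\mu+\log|2|$.
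\item[(b)] There exists $t\in S^1$ such that $L_\mu(a+t\rho)\ge\int\phi_{a,r}\,d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $|z-b|\le|2|\max\{|z-a|,r\}$.

If $\omega\in\N$, Jensen's formula says that the mean of $\log|z-a-t\rho|$ over $t\in S^1$ is $\log\max\{|z-a|,r\}$. By Fubini's theorem, the mean of $L_\mu(a+t\rho)$ is $\int\phi_{a,r}\,d\mu$, and (b) follows.

If $\omega\notin\N$, then $|t-t'|=1$ for distinct $t,t'\in S^1$. So the open disks $D_t=\{|z-a-t\rho|<r\}$ of $\Pan_k$ are pairwise disjoint. As there are uncountably many of them, $\mu(D_t)=0$ for some $t$. Outside $D_t$, the ultrametric inequality gives $|z-a-t\rho|=\max\{|z-a|,r\}$. Hence (b) holds with equality.
\end{proof}

\begin{lemma}\label{lem:unique}
If $\omega\notin\N$, a probability measure $\mu$ on $\Pan_k$ is determined by the integrals $\int\phi_{a,r}\,d\mu$, where $a\in k$ and $r>0$.
\end{lemma}

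\begin{proof}
By dominated convergence, the right derivative of $\int\phi_{a,r}\,d\mu$ with respect to $\log r$ is the mass of the closed disk $\{|z-a|\le r\}$. Two closed disks are nested or disjoint. By Dynkin's lemma, $\mu$ is thus determined on the $\sigma$-algebra that they generate. The functions $e^{-|z-a|}$, extended by $0$ at $\infty$, are measurable for this $\sigma$-algebra. They are continuous, and they separate points because $k$ is algebraically closed. By the Stone--Weierstrass theorem, every continuous function is measurable for this $\sigma$-algebra, so its integral is determined.
\end{proof}

\section{Sequential hybridation}\label{sec:hybridation}

\subsection{The minimal resultant}

\begin{lemma}\label{lem:res}
The function $|\Res|$ is bounded on $\Rat_d(\C)$, and attains its maximum on each conjugacy class. If $\mf_n$ degenerates, then $|\res(\mf_n)|\to0$.
\end{lemma}

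\begin{proof}
The function $|\Res|$ extends continuously to $\PP^{2d+1}(\C)$, and vanishes exactly outside $\Rat_d(\C)$. So it is bounded, and $\{|\Res|\ge\delta\}$ is a compact subset of $\Rat_d(\C)$ for each $\delta>0$. A degenerating sequence eventually avoids the image of this set in $\rat_d(\C)$, which gives the last assertion.

Let $F$ be a lift of $f$, and choose $\kappa>0$ with $\|F(w)\|\ge\kappa\|w\|^d$ on $\C^2$. For $M\in\SL_2(\C)$, the pair $F^M=M^{-1}\circ F\circ M$ has the same resultant as $F$. Let $N$ be the operator norm of $M$, attained at a unit vector $v$. Then
\[
N\,\|F^M(v)\|\ge\|F(Mv)\|\ge\kappa N^d .
\]
Since $d\ge2$, we get $\|F^M\|\to\infty$ as $M\to\infty$. So the positive continuous function $M\mapsto|\Res(F)|/\|F^M\|^{2d}$ tends to $0$ at infinity, and has a maximum.
\end{proof}

\subsection{The limit maps}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1) and (2)]
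By the definition of $C_d$ and Lemma~\ref{lem:res}, the sequence $\epsilon_n$ lies in $(0,1]$ and tends to $0$. So (1) is contained in Propositions~\ref{prop:spectrum} and~\ref{prop:line}.

Choose lifts $F_n$ of $f_n$ with $\|F_n\|=1$. They define a pair $F=(P,Q)$ of forms over $A=A^\epsilon$, and
\begin{equation}\label{eq:scale}
|\Res(F_n)|^{\epsilon_n}=|\res(\mf_n)|^{\epsilon_n}=e^{-1}C_d^{\epsilon_n}\longrightarrow e^{-1}.
\end{equation}
Hence $\Res(F)$ is a unit of $A$, and $F$ defines $f\in\Rat_d(A)$. On each fiber $X_\omega$, it induces the rational map $f_\omega$ of degree $d$ with lift $F_\omega$. In particular $\max\{\psi_P,\psi_Q\}$ vanishes nowhere on $X$. For any form $R$ we have
\[
\psi_R\circ f=\psi_{R\circ F}/\max\{\psi_P,\psi_Q\}^{\deg R},
\]
so $f$ is continuous by Proposition~\ref{prop:line}.

Let $\omega\notin\N$. Recall that a map $h\in\Rat_d(\sH(\omega))$ has good reduction when $|\Res(h)|=1$. As $\sH(\omega)$ is algebraically closed, we must rule this out for $h=M_\omega^{-1}\circ f_\omega\circ M_\omega$, where $M_\omega\in\GL_2(\sH(\omega))$. Lift $M_\omega$ to a matrix $M$ over $A$, and put $H=\adj(M)\circ F\circ M$. Then $H_\omega$ is a lift of $h$. For $\omega$-almost every $n$ the matrix $M_n$ is invertible, so $H_n$ lifts a conjugate of $f_n$, and
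\[
|\Res(H_n)|\le|\res(\mf_n)|\,\|H_n\|^{2d}.
\]
Raise this to the power $\epsilon_n$ and take the limit along $\omega$. By~\eqref{eq:scale} we get $|\Res(h)|\le e^{-1}<1$.
\end{proof}

\section{Convergence of measures}\label{sec:convergence}

\subsection{Measures with a continuous potential}

For $\omega\in\beta\N$, let $c_\omega$ be the constant that Theorem~\ref{thm:riesz} attaches to $g|_{X_\omega}$. For $b\in\sH(\omega)$, put
\[
G_\omega(b)=g([b:1])+\log\max\{1,|b|_\omega\},
\]
so that $G_\omega=L_{\mu_\omega}+c_\omega$. Since $g$ is continuous, \eqref{eq:points} gives
\begin{equation}\label{eq:G}
\lim_\omega G_n(b_n)=G_\omega(b_\omega)\qquad\text{for all }b\in A.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix $\omega\in\beta\N\setminus\N$.

\smallskip
\emph{Step 1: the test functions.} Let $a\in A$ and $r>0$. The formula of \S\ref{sec:potential} defines a continuous function $\phi_{a,r}$ on all of $X$. Put $\rho=(r^{1/\epsilon_n})\in A$, and
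\[
I_n=c_n+\int\phi_{a,r}\,d\mu_n,\qquad I_\omega=c_\omega+\int\phi_{a,r}\,d\mu_\omega .
\]
By Lemma~\ref{lem:jensen}~(b) on $X_n$, there is $t_n\in S^1$ such that $b_n=a_n+t_n\rho_n$ satisfies $I_n\le G_n(b_n)$. We have $b\in A$ and $|b-a|_\omega=r$. So~\eqref{eq:G} and Lemma~\ref{lem:jensen}~(a) on $X_\omega$ give
\[
\lim_\omega I_n\le\lim_\omega G_n(b_n)=G_\omega(b_\omega)\le I_\omega .
\]
Now exchange the roles of the fibers. By (b) on $X_\omega$, there is $t\in S^1$ such that $b'=a+t\rho\in A$ satisfies $I_\omega\le G_\omega(b'_\omega)$. So~\eqref{eq:G} and (a) on $X_n$ give
\[
I_\omega\le G_\omega(b'_\omega)=\lim_\omega G_n(b'_n)\le\lim_\omega\,(I_n+\epsilon_n\log2)=\lim_\omega I_n .
\]
Thus $\lim_\omega I_n=I_\omega$. Since $\phi_{0,1}=0$, the case $(a,r)=(0,1)$ reads
\begin{equation}\label{eq:c}
\lim_\omega c_n=c_\omega .
\end{equation}
Subtracting, we obtain for all $a$ and $r$
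\begin{equation}\label{eq:test}
\lim_\omega\int\phi_{a,r}\,d\mu_n=\int\phi_{a,r}\,d\mu_\omega .
\end{equation}

\smallskip
\emph{Step 2: continuous functions.} The functional $\varphi\mapsto\lim_\omega\int\varphi\,d\mu_n$ on $\mathcal C^0(X)$ defines a probability measure $\nu$ on $X$. For $E\in\omega$, the continuous function $x\mapsto|\one_E|_x$ takes values in $\{0,1\}$ and has $\nu$-integral $1$, so it equals $1$ on the support of $\nu$. This support is therefore contained in $X_\omega$. Since $A\to\sH(\omega)$ is onto, \eqref{eq:test} and Lemma~\ref{lem:unique} give $\nu=\mu_\omega$. As $\omega$ was arbitrary, the family $(\mu_\omega)$ is continuous.

\smallskip
\emph{Step 3: logarithmic poles.} Let $R$ be as in the statement, of degree $m$. Factor the complex form $R_n$ as $\lambda_n\prod_{j=1}^m\ell_{v_{j,n}}$ with $\|v_{j,n}\|=1$. By Jensen's formula, $\log|\lambda_n|$ is the mean of $\log|R_n(t,1)|$ over $S^1$. So $|\lambda_n|$ is at most the sum of the moduli of the coefficients of $R_n$, and $\lambda\in A$. We thus have $R=\lambda\prod_j\ell_{v_j}$ over $A$, and $\lambda$ vanishes nowhere on $\beta\N$ by the assumption on $R$. For every $\omega\in\beta\N$, formula~\eqref{eq:riesz} now yields
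\[
\int\log\psi_R\,d\mu_\omega=\log|\lambda|_\omega+\sum_{j=1}^m g([v_{j,\omega}])-m\,c_\omega .
\]
Each term on the right is finite, and is continuous in $\omega$ by~\eqref{eq:points} and~\eqref{eq:c}.
\end{proof}

\subsection{Equilibrium measures and Lyapunov exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
The function $u=\frac1d\log\max\{\psi_P,\psi_Q\}$ is continuous on the compact space $X$, hence bounded. So the series
\[
g=\sum_{m\ge0}d^{-m}\,u\circ f^m
\]
converges uniformly, and $g$ is continuous on $X$. Its restriction to $X_\omega$ is the Green function of $f_\omega$, and the equilibrium measure is by definition the probability measure $\mu_{f_\omega}=\mucan+\Delta(g|_{X_\omega})$; see~\cite[Chapter~10]{BR10} or~\cite[\S2]{Ok15}. On $X_n$ the factors $\epsilon_n$ in $g$ and $\epsilon_n^{-1}$ in $\Delta$ cancel, and we get the usual measure $\mu_{f_n}$. By Theorem~\ref{thm:criterion}, the family $(\mu_{f_\omega})$ is continuous.

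Let $W=\frac1d(\partial_0P\,\partial_1Q-\partial_1P\,\partial_0Q)$. This is a form of degree $2d-2$ over $A$, and $f'(z)=W(z,1)/Q(z,1)^2$ by Euler's identity. It vanishes identically on no fiber, since $f_\omega$ is not constant and $\sH(\omega)$ has characteristic $0$. On a non-Archimedean fiber, the spherical derivative is
\[
|df|_\omega=|f'|\,\frac{\max\{1,|z|\}^2}{\max\{1,|f|\}^2}=\frac{\psi_W}{\max\{\psi_P,\psi_Q\}^2}.
\]
Over $\C$, each $\max\{1,|\cdot|\}^2$ is replaced by $1+|\cdot|^2$. This changes the quotient by a factor between $1/2$ and $2$, which is then raised to the power $\epsilon_n$ on $X_n$. Hence
\[
\chi_\omega=\int\log\psi_W\,d\mu_{f_\omega}-2d\int u\,d\mu_{f_\omega}+\eta_\omega,
\]
where $|\eta_n|\le\epsilon_n\log2$ for $n\in\N$, and $\eta_\omega=0$ for $\omega\notin\N$. The two integrals are continuous in $\omega$ by Theorem~\ref{thm:criterion}, and so is $\eta_\omega$ because $\epsilon_n\to0$.
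\end{proof}

\begin{thebibliography}{BR10}

\bibitem[BR10]{BR10} M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem[Be90]{Be90} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[BJ17]{BJ17} S.~Boucksom and M.~Jonsson, Tropical and non-Archimedean limits of degenerating families of volume forms, \emph{J. \'Ec. polytech. Math.} 4 (2017), 87--139.

\bibitem[De03]{De03} L.~DeMarco, Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity, \emph{Math. Ann.} 326 (2003), 43--73.

\bibitem[DF14]{DF14} L.~DeMarco and X.~Faber, Degenerations of complex dynamical systems, \emph{Forum Math. Sigma} 2 (2014), e6.

\bibitem[Fa20]{Fa20} C.~Favre, Degeneration of endomorphisms of the complex projective space in the hybrid space, \emph{J. Inst. Math. Jussieu} 19 (2020), 1141--1183.

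\bibitem[FG24]{FG24} C.~Favre and C.~Gong, Non-Archimedean techniques and dynamical degenerations, arXiv:2406.15892.

\bibitem[JY26]{JY26} Z.~Ji and J.~W.~Yap, Non-Archimedean rigidity and the uniform dynamical Manin--Mumford for $(\PP^1)^n$, arXiv:2610.40152.

\bibitem[Ki06]{Ki06} J.~Kiwi, Puiseux series polynomial dynamics and iteration of complex cubic polynomials, \emph{Ann. Inst. Fourier} 56 (2006), 1337--1404.

\bibitem[Lu22]{Lu22} Y.~Luo, Trees, length spectra for rational maps via barycentric extensions, and Berkovich spaces, \emph{Duke Math. J.} 171 (2022).

\bibitem[Ok15]{Ok15} Y.~Okuyama, Quantitative approximations of the Lyapunov exponent of a rational function over valued fields, \emph{Math. Z.} 280 (2015), 691--706; arXiv:1309.2479.

\bibitem[Ok26]{Ok26} Y.~Okuyama, Hybrid limits and degenerating limits for the canonical equilibrium measures of rational functions, arXiv:2611.39608.

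\bibitem[PS22]{PS22} L.~Pille-Schneider, Global pluripotential theory on hybrid spaces, arXiv:2209.04879.

\bibitem[Po22]{Po22} J.~Poineau, Dynamique analytique sur $\mathbf Z$. I: Mesures d'\'equilibre sur une droite projective relative, arXiv:2201.08480.

\end{thebibliography}

\end{document}
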